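# A short proof of the factorization identities for residue families on spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischmann and Somberg proved two systems of factorization identities for their residue family operators on flat space, using a hypergeometric summation. We show that the whole family is generated by the product $(1-y-x)^{-s-1}(1-y+x)^{-s}$. The difficult system then reduces to $\binom qj=\binom q{q-j}$. A separate argument proves conformal covariance and extends the curved factorization identities beyond order three.

## 1. Results and earlier work

Let $(M,h)$ be a semi-Riemannian spin manifold of dimension $n$. Let $g_+=r^{-2}\bar g$, with $\bar g=dr^2+h_r$, be its Poincaré–Einstein metric on $X=M\times[0,\varepsilon)$. Write $\bar D$ for the Dirac operator of $\bar g$, and $\nu$ for Clifford multiplication by $\partial_r$, so that $\nu^2=-1$.

The residue family $R_N(\lambda)=D^{res}_N(h;\lambda)$ of Fischmann and Somberg [FS] is a differential operator from spinors on $X$ to spinors along $M$. We recall its definition in §2. For odd $m=2k+1\le N$, the factorization identities are

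$$
R_N(\lambda)=\widetilde{\mathcal D}_m\,R_{N-m}(\lambda)\qquad\text{at }\lambda=N-\tfrac{n+m}2, \tag{L}
$$

$$
R_N(\lambda)=(-1)^{N+1}\,\nu\,R_{N-m}(\lambda-m)\,\overline{\mathcal D}_m\qquad\text{at }\lambda=k-\tfrac n2. \tag{R}
$$

Here $\widetilde{\mathcal D}_m$ and $\overline{\mathcal D}_m$ are the conformal $m$-th powers of the Dirac operators of $h$ and $\bar g$. For Euclidean $M$ they are $\nu D_T^m$ and $\bar D^m$, where $D_T=\sum_{i=1}^n e_i\cdot\partial_i$ and $\bar D=D_T+\nu\partial_r$.

**Theorem 1.** *For Euclidean $M=\mathbb R^n$, (L) and (R) hold for every $N$ and every odd $m\le N$.*

This is the main factorization result of [FS], Theorems 5.2 and 5.6, with both parities of $N$ and all constants. (In the flat case, their $n$ is our $n+1$.)

**Theorem 2.** *Let $(M,h)$ be arbitrary, with $n\ge3$, and let $N\le n$ if $n$ is even.*

*(a) Let $\hat r$ be the defining function that puts $g_+$ in normal form relative to $\hat h=e^{2\sigma}h$, and let $\hat R_N$ be the resulting family. Then*
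$$\hat R_N(\lambda)=e^{(\lambda-N)\sigma}\,R_N(\lambda)\circ(r/\hat r)^{\lambda}.$$

*(b) (L) holds for every odd $m\le N$.*

*(c) (R) holds for every odd $m\le\min(N,n)$, provided that $n$ is odd, or $N<n$, or $m=1$.*

Spinor bundles of conformal metrics are identified as usual. Part (a) is [FS, Theorem 4.2], where $\hat r=r\circ\Phi^{-1}$. Parts (b) and (c) contain the cases $N\le3$ computed in [FS, Lemmas 5.10–5.12]. For odd $n$, the bound $m\le n$ is the range in which $\overline{\mathcal D}_m$ is constructed for general metrics. Neither [FS] nor this paper treats the curved identity (R) for $N=n$ even and $m\ge3$.

**Earlier proofs.** The proof of (R) in [FS] expands both sides in Gegenbauer coefficients, splits the comparison into fourteen families of identities, and applies the Pfaff–Saalschütz ${}_3F_2$ summation, a step credited to Krattenthaler. The existence of such factorizations is also explained by the classification of Verma module homomorphisms [KØSS]. Further formulas for the flat spinor families appear in [FØS].

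For functions in place of spinors, the identities are due to Juhl (see [J]). They have been reproved from functional equations of integral intertwining operators [KS], and by writing residue families as products of second-order shift operators [JØ]. For spinors I know of no other complete proof of Theorem 1, and no proof of the curved identities beyond order three.

**What is new.** The proof of Theorem 1 in §3 uses only the definition and the binomial theorem, and treats both parities at once. It needs no hypergeometric summation, classification, conformal covariance or shift operators. Products of two binomial series are classical generating functions for Gegenbauer and Krawtchouk polynomials; the latter occur in factorization identities for other groups in [KP].

Theorem 2(b,c) appears to be new for $N\ge4$. Its proof, in §4, is independent of §3. No result of [FS] is used anywhere.

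## 2. The definition as a recursion

For $s\in\mathbb C$ put

$$
[j]_s=\begin{cases}j,& j\text{ even},\\ j+2s,& j\text{ odd},\end{cases}
\qquad [j]_s!=[1]_s\cdots[j]_s,\qquad [0]_s!=1 .
$$

For odd $m$, checking both parities of $j$ gives

$$
[m+j]_{-m/2}=[j]_{m/2},\qquad\text{in particular}\quad [m]_{-m/2}=0. \tag{1}
$$

We take $h_r$ smooth and even in $r$, and identify spinors along the $r$-lines by parallel transport. Define $w>0$ by $\mathrm{vol}(h_r)=w^2\,\mathrm{vol}(h)$. The hypersurface formula for the Dirac operator [BGM] is

$$\bar D=\nu\,(\partial_r+w'/w-A_r),$$

where $A_r$ is the Dirac operator of $h_r$ formed with the Clifford multiplication $Y\mapsto\nu\,Y\cdot$.

The operator $A_r$ anticommutes with $\nu$. It is formally self-adjoint for $\mathrm{vol}(h_r)$ in every signature, because $\nu\,Y\cdot$ is skew. It is even in $r$, because a parallel frame solves $e'=-\frac12h_r^{-1}h_r'e$ and so is even. Therefore

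$$B=wA_rw^{-1}\sim\sum_j r^jB_j$$

is even, anticommutes with $\nu$, and is formally self-adjoint for $\mathrm{vol}(h)$. The Dirac operator of $g_+$ is $D_+=r^{n/2+1}\bar D\,r^{-n/2}$, so

$$
D_+\big(r^{n/2+s}w^{-1}f\big)=r^{n/2+s}w^{-1}\,\nu\,(r\partial_r+s-rB)f. \tag{2}
$$

The definition in [FS] starts from the formal solutions $u=r^{n/2+s}w^{-1}\sum_{j\ge0} r^jf_j$ of $D_+u=\pm is\,u$ with $\nu f_0=\pm if_0$. By (2), the equation reads

$$\big((j+s)\nu\mp is\big)f_j=\nu\sum_{a<j}B_{j-1-a}f_a .$$

For generic $s$ this determines all $f_j$. Since $B$ is even and anticommutes with $\nu$, induction gives $\nu f_j=\pm(-1)^jif_j$. The left side is thus $[j]_s\,\nu f_j$. For either sign, then, $f_j=U_j(s)f_0$, where

$$
U_0=1,\qquad [j]_s\,U_j=\sum_{a<j}B_{j-1-a}U_a . \tag{3}
$$

Set $U=\sum r^jU_j$ and $V=\sum r^jU_j^*$. Adjoints are taken for real $s$ and extended rationally.

Next, [FS] defines $\delta_N(s)$ by requiring, for both signs and all test spinors $\varphi$,

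$$
\operatorname*{Res}_{\mu=-n/2-s-N-1}\int_X r^\mu\langle u,\varphi\rangle\,\mathrm{vol}(\bar g)=\int_M\langle f_0,\delta_N(s)\varphi\rangle\,\mathrm{vol}(h).
$$

This residue is the coefficient of $r^N$ in $\int_M\langle Uf_0,w\varphi\rangle\,\mathrm{vol}(h)$. Finally, [FS, Definition 3.1] sets $s=\lambda+\frac n2-N$ and multiplies $\delta_N(s)$ by $2^N\lfloor N/2\rfloor!\,(s+\frac12)_{\lceil N/2\rceil}$, where $(a)_l=a(a+1)\cdots(a+l-1)$. This factor equals $[N]_s!$. Writing $\mathrm{CT}$ for the constant term in $r$, we obtain

$$
R_N(\lambda)\varphi=[N]_s!\;\mathrm{CT}\big(r^{-N}V\,w\varphi\big),\qquad s=\lambda+\tfrac n2-N. \tag{4}
$$

By (3), this is a polynomial in $\lambda$.

## 3. Proof of Theorem 1

In the flat case $w=1$ and $B=A:=\nu D_T$. So $U_j=A^j/[j]_s!$, and (4) becomes

$$
R_N(\lambda)=\iota^*p_N^s(A,\partial_r),\qquad
p_N^s(x,y)=\sum_{j=0}^N\frac{[j+1]_s\cdots[N]_s}{(N-j)!}\,x^jy^{N-j}, \tag{5}
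$$

where $\iota^*$ is restriction to $r=0$. The polynomial $p_N^s$ is monic in $x$. Since $A$ commutes with $\partial_r$ and anticommutes with $\nu$, and $\bar D=\nu(\partial_r-A)$, we have

$$
\nu D_T^m=A^m,\qquad \bar D^m=\nu(\partial_r-A)(A^2-\partial_r^2)^k. \tag{6}
$$

**Proof of (L).** The parameter $s$ is $-m/2$ on the left and $m/2$ on the right. By (1), the terms of $p_N^{-m/2}$ with $j<m$ vanish, and the others add up to $x^mp_{N-m}^{m/2}$. Now apply (6). ∎

**Lemma 3.** *Put $c_{2l}=c_{2l+1}=(s+1)_l/l!$. Then*

$$(1-y-x)^{-s-1}(1-y+x)^{-s}=\sum_{N\ge0}c_N\,p_N^s(x,y).$$

*Proof.* With $z=1-y$, the left side is

$$
(z+x)(z^2-x^2)^{-s-1}=\sum_j c_j\,x^jz^{-2s-1-j}=\sum_{j\le N}c_j\,\frac{(2s+j+1)\cdots(2s+N)}{(N-j)!}\,x^jy^{N-j}.
$$

The definitions give $c_{j-1}(2s+j)=c_j[j]_s$. Hence $c_j\,(2s+j+1)\cdots(2s+N)=c_N\,[j+1]_s\cdots[N]_s$. ∎

**Proof of (R).** Put $q=N-k$ and $N'=N-m$, so that $N+N'=2q-1$. Both sides of (R) have the same parameter $s=-q$, which we drop from the notation. With $a=y+x$ and $b=y-x$, the product in Lemma 3 is $(1-a)^{q-1}(1-b)^q$. Thus

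$$c_N\,p_N(x,y)=(-1)^N\sum_{i+j=N}\binom{q-1}i\binom qj\,a^ib^j,$$

and likewise for $N'$.

Substitute $i'=q-1-i$ and $j'=q-j$. The binomial coefficients are unchanged, while $i'+j'=N'$, $i=k+j'$ and $j=k+1+i'$. Exchanging $a$ and $b$ means replacing $x$ by $-x$, so

$$c_N\,p_N(x,y)=-a^kb^{k+1}\,c_{N'}\,p_{N'}(-x,y).$$

Here $c_N\ne0$, because $\lfloor N/2\rfloor\le q-1$. Since $p_N$ and $p_{N'}$ are monic in $x$, it follows that

$$p_N(x,y)=(-1)^{N'}\,p_{N'}(-x,y)\,(x-y)(x^2-y^2)^k .$$

On the other hand, (6) gives

$$\nu\,p_{N'}(A,\partial_r)\,\bar D^m=p_{N'}(-A,\partial_r)\,(A-\partial_r)(A^2-\partial_r^2)^k .$$

As $(-1)^{N'}=(-1)^{N+1}$, these two identities prove (R). ∎

This completes the proof of Theorem 1.

*Remark.* The Gegenbauer formulas of [FS, Theorem 3.7] are (5) sorted by the parity of $j$. Take their coefficients $a_j^{(L)},b_j^{(L)}$ at $\lambda-\frac12$, and use
$$[2j+1]_s\cdots[2L]_s=2^{L-j}\frac{L!}{j!}\prod_{i=j}^{L-1}(2s+2i+1).$$
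The coefficients of $x^{2j}$ and $x^{2j+1}$ in $p_{2L}^s(x,1)$ are then $(-1)^ja_j^{(L)}$ and $(-1)^j2L\,b_j^{(L-1)}$. In $p^s_{2L+1}(x,1)$ they are $(-1)^j[2L+1]_s\,b_j^{(L)}$ and $(-1)^ja_j^{(L)}$.

## 4. Proof of Theorem 2

We use three facts about Poincaré–Einstein metrics from [FG].

- **(F1)** The coordinate components of $E=\mathrm{Ric}(g_+)+ng_+$ are $O(r^\infty)$ for odd $n$ and $O(r^{n-2})$ for even $n$. Near $M$, the same $g_+$ has an even normal form relative to each $\hat h=e^{2\sigma}h$, with $\hat r/r=e^\sigma$ on $M$.
- **(F2)** The Taylor coefficients of $h_r$ of order less than $\dim M$ are universal linear combinations of contractions of $\mathrm{Ric}(h)$ and its covariant derivatives [FG, Proposition 3.5].
- **(F3)** If $\mathrm{Ric}(h)=-(\dim M-1)h$, they are the Taylor coefficients of $(1+r^2/4)^2h$.

### 4.1 One intertwining relation

Suppose $2s$ is not a negative odd integer. On the space $\bigcup_{N\ge0} r^{n/2-s-N}C^\infty$ of spinors, define

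$$\beta_s\big(r^{n/2-s}w^{-1}f\big)=\mathrm{CT}(Vf),$$

using the Laurent expansion of $f$ at $r=0$. Then (4) says

$$
R_N(\lambda)=[N]_s!\;\beta_s\circ r^{-\lambda},\qquad s=\lambda+\tfrac n2-N. \tag{7}
$$

**Lemma 4.** *We have $\beta_sD_+=-s\,\nu\beta_s$, and $\beta_s(r^{n/2-s}\varphi)=\varphi|_M$ for smooth $\varphi$. If $2s\notin\mathbb Z$, then $\beta_s$ is the only linear map with these two properties.*

*Proof.* The second property holds because $U_0=1$.

For the first, write $\check V(r)=V(-r)$. By (3), $U_j$ commutes with $\nu$ for even $j$ and anticommutes with it for odd $j$. Hence $V\nu=\nu\check V$. The adjoint of (3) is $r\partial_rV+s(V-\check V)=rVB$. Replacing $r$ by $-r$ gives

$$r\partial_r\check V+s\check V+r\check VB=sV .$$

Since $\mathrm{CT}\circ r\partial_r=0$,

$$
\mathrm{CT}\big(V\nu(r\partial_r-s-rB)f\big)=-\nu\,\mathrm{CT}\big((r\partial_r\check V)f+s\check Vf+r\check VBf\big)=-s\nu\,\mathrm{CT}(Vf).
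$$

By (2), with $-s$ in place of $s$, this is the first property.

The difference of two maps with both properties vanishes on $r^{n/2-s}C^\infty$ and on the image of $D_+^2+s^2$. By (2),

$$(D_+^2+s^2)\,r^{n/2-s-N}\varphi\equiv-N(N+2s)\,r^{n/2-s-N}\varphi \pmod{r^{n/2-s-N+1}C^\infty}.$$

If $2s\notin\mathbb Z$, induction on $N$ shows that the difference is zero. ∎

**Proof of (a).** The operator $D_+$, the map $\nu|_M$ and the domain of $\beta_s$ do not depend on the normal form. The map $e^{(s-n/2)\sigma}\beta_s$ has the two properties that characterize $\hat\beta_s$, so the two agree for $2s\notin\mathbb Z$. By (7), this is (a) for generic $\lambda$, and hence for all $\lambda$ by continuity. ∎

### 4.2 The left factorization

The conformal power of the Dirac operator is, by its construction in [GMP], the normalized obstruction to solving (3) at $s=-m/2$:

$$
\widetilde{\mathcal D}_m=\big([m]_s!\,U_m(s)\big)\big|_{s=-m/2}. \tag{8}
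$$

The factor $w^{-1}$ in $u$ does not affect the obstruction, since $U_0,\dots,U_{m-1}$ are regular at $s=-m/2$. Replacing $A_r$ by the intrinsic Dirac operator of $h_r$ in this formula gives the operator $\mathcal D_m(h)$ on the spinor bundle of $M$. Under the usual identification, $\widetilde{\mathcal D}_m$ is $\mathcal D_m(h)$ for even $n$ and $\mathcal D_m(h)\oplus-\mathcal D_m(h)$ for odd $n$. In (R), $\overline{\mathcal D}_m=\mathcal D_m(\bar g)$.

**Proof of (b).** We first show that $\widetilde{\mathcal D}_m$ is formally self-adjoint, by a device used for GJMS operators in [FG2]. Iterating (3) at $s=-m/2$ gives

$$
\widetilde{\mathcal D}_m=[m-1]_s!\sum_{0=j_0<\dots<j_p=m}\frac{B_{j_p-j_{p-1}-1}\cdots B_{j_1-j_0-1}}{[j_1]_s\cdots[j_{p-1}]_s}.
$$

Only chains with odd steps contribute, so $p$ is odd. The reflection $j\mapsto m-j$ reverses the numerator. It preserves the denominator, because $[m-j]_s=-[j]_s$ and $p-1$ is even. Thus $\widetilde{\mathcal D}_m^*=\widetilde{\mathcal D}_m$.

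For $j\le N$, let $W_j$ be the value of the polynomial $[N]_s!\,U_j(s)$ at $s=-m/2$. By (1),

$$W_j=0\quad(j<m),\qquad W_m=[N-m]_{m/2}!\;\widetilde{\mathcal D}_m .$$

Again by (1), the sequence $W_{m+j}$ obeys the recursion (3) with $s=m/2$. Hence $W_{m+j}=U_j(m/2)\,W_m$. Taking adjoints and substituting in (4) gives (L). ∎

For $N=m$, the right side of (L) is $\widetilde{\mathcal D}_m\iota^*$. So (a) recovers the covariance law of [GMP]: in dimension $d$, with $m<d$ if $d$ is even,

$$
\mathcal D_m(e^{2\sigma}g)=e^{-(d+m)\sigma/2}\,\mathcal D_m(g)\,e^{(d-m)\sigma/2}. \tag{9}
$$

### 4.3 The right factorization

As in Juhl's scalar argument [J], we pass from $\bar g$ to the Einstein metric $g_+$, for which conformal powers are polynomials in the basic operator. For spinors this product formula was proved in [FKS] using dual Hahn polynomials. Here is a direct proof.

**Lemma 5.** *If $B=(1+cr^2)^{-1}D$, for a constant $c$ and an operator $D$ independent of $r$, then the operator (8) is $D\prod_{l=1}^k(D^2+4cl^2)$.*

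*Proof.* Define $K$ on power series by $Kr^j=(1+cr^2)[j]_s\,r^{j-1}$. Then (3) says $KU=DU$. Note that $K$ acts as $(1+cr^2)\partial_r$ on even series and as $(1+cr^2)(\partial_r+2s/r)$ on odd series.

Put $z=r^2/(1+cr^2)$, $\phi_{2l}=z^l$ and $\phi_{2l+1}=z^{l+1}/r$. Using $z'=2r/(1+cr^2)^2$ and $(1+cr^2)^{-1}=1-cz$, we find

$$K\phi_{2l}=2l\,\phi_{2l-1},\qquad K\phi_{2l+1}=[2l+1]_s\,\phi_{2l}-(2l+2)c\,\phi_{2l+2}.$$

Since $\phi_j=r^j+O(r^{j+2})$, we can write $U=\sum\phi_ju_j$ with $u_0=1$. Comparing coefficients gives $[1]_su_1=D$ and, for $l\ge1$,

$$Du_{2l-1}=2l\,u_{2l},\qquad Du_{2l}=[2l+1]_s\,u_{2l+1}-2lc\,u_{2l-1}.$$

Hence $[2l]_s[2l+1]_s\,u_{2l+1}=(D^2+4cl^2)u_{2l-1}$, so $[m]_s!\,u_m$ is the stated product. Finally, $U_m-u_m$ is a constant linear combination of the $u_j$ with $j<m$. These are regular at $s=-m/2$, where $[m]_s!$ vanishes. ∎

Put $\Pi=D_+\prod_{l=1}^k(D_+^2+l^2)$. If $g_+$ is exactly Einstein, then (F3) and Lemma 5 give $\mathcal D_m(g_+)=\Pi$. In general the error is small enough.

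**Lemma 6.** *Under the hypotheses of (c), $\mathcal D_m(g_+)-\Pi$ maps $r^\alpha C^\infty$ into $r^{\alpha+N+1}C^\infty$ for every $\alpha$.*

*Proof.* For $m=1$ the difference is zero. So assume that $n$ is odd or $N<n$.

Take a local $\bar g$-orthonormal frame $\bar e_a$ that is smooth up to $M$, and work in the $g_+$-orthonormal frame $e_a=r\bar e_a$. Its structure functions and connection coefficients are smooth up to $M$, and each $e_a$ preserves every space $r^\alpha C^\infty$. By (F1), the components of $E$ in this frame lie in the ideal $I=r^{N+1}C^\infty$. Hence so do the components of all its covariant derivatives.

Let $g_\rho$ be the Poincaré–Einstein family with initial metric $g_+$, which defines $\mathcal D_m(g_+)$. By (F2) and (F3), its Taylor coefficients in $\rho$ of order less than $m$ agree modulo $I$ with those of $(1+\rho^2/4)^2g_+$.

Consider the parallel frame, the volume factor and the Dirac operator of $g_\rho$. Their Taylor coefficients are obtained from those of $g_\rho$ of no higher order, and from the structure functions, by sums, products and $e_a$-derivatives. These operations preserve congruence modulo $I$. So the operators $B_0,\dots,B_{m-1}$ of this family agree with the Taylor coefficients of $(1+\rho^2/4)^{-1}D_+$, up to operators in the $e_a$ with coefficients in $I$.

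Since (8) is a polynomial in $B_0,\dots,B_{m-1}$, Lemma 5 with $c=\frac14$ finishes the proof. ∎

**Proof of (c).** Put $\lambda=k-\frac n2$, $q=N-k$ and $s=-q$. By (9) in dimension $n+1$,

$$r^{m-\lambda}\,\overline{\mathcal D}_m=\mathcal D_m(g_+)\,r^{-\lambda}.$$

The map $\beta_s$ vanishes on $r^{-\lambda+N+1}C^\infty=r^{n/2-s+1}C^\infty$. So (7), Lemma 6 and Lemma 4 give

$$
R_{N-m}(\lambda-m)\,\overline{\mathcal D}_m=[N-m]_s!\;\beta_s\,\Pi\,r^{-\lambda}
=[N-m]_s!\;q\prod_{l=1}^k(l^2-q^2)\;\nu\,\beta_s\,r^{-\lambda}.
$$

Now $[q]_s=(-1)^qq$ and $[q+l]_s[q-l]_s=q^2-l^2$. Therefore

$$\frac{[N]_s!}{[N-m]_s!}=\prod_{|l|\le k}[q+l]_s=(-1)^N\,q\prod_{l=1}^k(l^2-q^2).$$

Thus $R_{N-m}(\lambda-m)\overline{\mathcal D}_m=(-1)^N\nu R_N(\lambda)$. Multiplying by $(-1)^{N+1}\nu$ gives (R). ∎

## References

- [BGM] C. Bär, P. Gauduchon, A. Moroianu, *Generalized cylinders in semi-Riemannian and spin geometry*, Math. Z. 249 (2005), 545–580.
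- [FG] C. Fefferman, C. R. Graham, *The Ambient Metric*, Annals of Mathematics Studies 178; arXiv:0710.0919.
- [FG2] C. Fefferman, C. R. Graham, *Juhl's formulae for GJMS operators and Q-curvatures*, J. Amer. Math. Soc. 26 (2013).
- [FKS] M. Fischmann, C. Krattenthaler, P. Somberg, *On conformal powers of the Dirac operator on Einstein manifolds*, arXiv:1405.7304.
- [FØS] M. Fischmann, B. Ørsted, P. Somberg, *Bernstein–Sato identities and conformal symmetry breaking operators*, arXiv:1711.01546.
- [FS] M. Fischmann, P. Somberg, *Spinor residue family operators and spectral theory of Dirac operator for Poincaré–Einstein metrics*, arXiv:1402.0336.
- [GMP] C. Guillarmou, S. Moroianu, J. Park, *Bergman and Calderón projectors for Dirac operators*, arXiv:1009.3179.
- [J] A. Juhl, *Explicit formulas for GJMS-operators and Q-curvatures*, Geom. Funct. Anal. 23 (2013), 1278–1370.
- [JØ] A. Juhl, B. Ørsted, *Shift operators, residue families and degenerate Laplacians*, arXiv:1806.02556.
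- [KØSS] T. Kobayashi, B. Ørsted, P. Somberg, V. Souček, *Branching laws for Verma modules and applications in parabolic geometry. I*, arXiv:1305.6040.
- [KP] T. Kubo, V. Pérez-Valdés, *The truncated symbol of a differential symmetry breaking operator*, arXiv:2506.23599.
- [KS] T. Kobayashi, B. Speh, *Symmetry breaking for representations of rank one orthogonal groups*, arXiv:1310.3213.
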